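\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\clh}{\mathcal H}
\newcommand{\clf}{\mathcal F}
\newcommand{\clg}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Markov shifts: the von Neumann algebras on which\\ mixing implies Kolmogorov's property}

\bigskip
{\bf Abstract}
\end{center}

We consider quantum Markov semigroups with a faithful normal invariant state. In discrete time we prove that mixing implies Kolmogorov's property for all of them if and only if the von Neumann algebra is neither diffuse nor properly infinite. The same algebras are those on which Kolmogorov's property is time reversible. On a properly infinite algebra, for any prescribed state and in either time, the generic semigroup consists of endomorphisms although its time reversal is Kolmogorov. In continuous time every ergodic semigroup on a II$_1$ factor with property (T) is Kolmogorov. The positive results come from a zero-two law for the two-time states of the process.

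\section{Introduction:}

Let $M$ be a von Neumann algebra with separable predual. By a {\it system} $(M,\tau,\phi)$ we mean a semigroup $\tau=(\tau_t)$ of normal unital completely positive maps on $M$, with $\tau_0=\id$, together with a faithful normal invariant state $\phi$. Time runs through $\mathbb Z_+$ or $\mathbb R_+$, and in the second case the orbits are assumed weak$^*$ continuous. A system determines a stationary weak Markov process [AcM], and is called {\bf Kolmogorov} if the remote past of this process is trivial. By [Mo1, Theorem 3.9] this means that
\begin{equation}
\phi(\tau_t(x)\tau_t(y))\to\phi(x)\phi(y)\quad\text{as }t\to\infty,\qquad x,y\in M .
\end{equation}
Reversal of time replaces $\tau$ by its KMS adjoint $\tilde\tau$.

Following [Mo3], we call the system {\bf weakly Kolmogorov} if $\|\psi\tilde\tau_t-\phi\|\to0$ for every normal state $\psi$. It is {\bf mixing} if $\tau_t(x)\to\phi(x)1$ weak$^*$ for all $x$. It is {\bf aperiodic} if each $\tau_d$ with $d>0$ fixes only scalars, and {\bf ergodic} if the whole semigroup fixes only scalars. Each of these five properties implies the next. Two algebras are used to test for mixing:
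\begin{align*}
\clf&=\{x:\tau_t(x^*x)=\tau_t(x^*)\tau_t(x),\ \tau_t(xx^*)=\tau_t(x)\tau_t(x^*)\ \ \forall t\},\\
\clg&=\{x:\tilde\tau_t\tau_t(x)=x\ \ \forall t\}.
\end{align*}

Mohari's Theorem 4.7 in [Mo1] asserts that if $M$ is atomic, i.e.\ a direct sum of type I factors, then the following conditions are equivalent:
\begin{equation}
\text{mixing};\quad \|\psi\tau_t-\phi\|\to0\ \ \forall\psi;\quad \clg=\C;\quad \clf=\C;\quad\text{Kolmogorov}.
\end{equation}
His Conjecture 4.3 says that on any algebra $\tau$ is Kolmogorov if and only if $\tilde\tau$ is. In [Mo2] he gave a counterexample to the conjecture using the KMS state of a Cuntz algebra. He also proved there that on an atomic algebra mixing follows from aperiodicity, and in continuous time from ergodicity. In [Mo3] he withdrew Proposition 4.6 of [Mo1], which identifies the two Kolmogorov properties, and offered a second proof of Theorem 4.7. A theorem of Carbone and Jen\v cov\'a [CaJ, Theorem 1] would likewise give $\clf=\C$ for mixing systems on atomic algebras. In these works norm convergence is obtained from the fact that, on an atomic algebra, weakly convergent sequences of normal states converge in norm [De].

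We determine the algebras on which the theorem and the conjecture hold. Recall that $M$ is {\it diffuse} if it has no minimal projection, and {\it properly infinite} if it has no nonzero finite central projection.

\head{(A)} In discrete time, the conditions (1.2) are equivalent for all systems on $M$ if and only if $M$ is neither diffuse nor properly infinite. The conjecture holds on exactly the same algebras. Mixing implies norm convergence for all systems on $M$ if and only if $M$ has at least one minimal projection (Theorems 5.2 and 5.3).

\head{(B)} Let $M$ be properly infinite and $\phi$ any faithful normal state. In either time there is a $\phi$-preserving semigroup of {\it endomorphisms} which is weakly Kolmogorov and whose adjoint is Kolmogorov. Such semigroups are even generic (Theorem 4.4). On all other algebras the two Kolmogorov properties coincide (Theorem 3.5).

\head{(C)} In continuous time, suppose that some corner $eMe$ is $\C$ or a II$_1$ factor with property (T). Then every ergodic system converges in norm, and it is Kolmogorov provided $M$ is not properly infinite (Theorems 3.4 and 3.5). For injective algebras the criterion ``neither diffuse nor properly infinite'' remains exact in continuous time (Theorem 5.4).

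\medskip
Thus (1.2) are equivalent on $\C\oplus N$ for arbitrary $N$. They are equivalent on $L^\infty[0,1]\oplus B(\ell^2)$, although on neither summand. On the group factor of $SL_3(\mathbb Z)$ they are equivalent in continuous time but not in discrete time.

The results also correct the statements quoted above. The semigroups in (B) are mixing and have $\clf=M$. So Theorem 4.7 of [Mo1] is true for an atomic algebra precisely when one of its factors is finite dimensional. They also contradict [CaJ, Theorem 1], whose proof uses that $\tau_1$ maps $\clf$ {\it onto} itself.

Section 2 fixes notation. Section 3 contains the zero-two law and the positive results, Section 4 proves (B), and Section 5 completes the classification. Section 6 gives an application to master equations. Standard facts on standard forms and modular theory are taken from [Ta].

\section{Stationary weak Markov process and two contraction semigroups:}

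Let $M$ act in standard form on $\clh$. Let $\Omega$ be the vector of the natural cone representing $\phi$, with modular objects $J,\Delta$, and let $\Pi$ be the projection onto $\C\Omega$. Inner products are linear in the second variable.

A {\it Markov map} is a unital completely positive map $\tau$ on $M$ with $\phi\tau=\phi$; it is automatically normal. It defines a contraction $P=P_\tau$ by $Px\Omega=\tau(x)\Omega$. Its dual $\tau'$ on $M'$ and its adjoint $\tilde\tau$ on $M$ are the Markov maps given by
\begin{equation}
\tau'(y')\Omega=P^*y'\Omega,\qquad \tilde\tau(y)=J\tau'(JyJ)J,\qquad\text{so that}\quad \tilde P:=P_{\tilde\tau}=JP^*J
\end{equation}
(see [Mo1, Section 4]). For $x,y\in M$ we put
\[
\hat x=\Delta^{1/4}x\Omega,\qquad h_y(x)=\la Jy\Omega,x\Omega\ra=\la\widehat{y^*},\hat x\ra=h_x(y).
\]
The functionals $h_y$ separate the points of $M$, so they are norm dense in $M_*$. If $y\ge0$ then $0\le h_y\le\|y\|\phi$. Directly from the definitions,
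\begin{equation}
h_y\tau=h_{\tilde\tau(y)},\quad \|\hat y\|^2\le\|y\Omega\|\,\|y^*\Omega\|,\quad \|h_y\|\le\|\hat y\|,\quad \|\hat y\|^2\le\|y\|\,\|h_y\| .
\end{equation}
The next two propositions collect known facts.

\head{PROPOSITION 2.1:} For a Markov map $\tau$ there are contractions $P(z)$, $0\le\re z\le\frac12$, holomorphic in the open strip, such that
\begin{equation}
\la\zeta,P(z)\eta\ra=\la\Delta^{\bar z}\zeta,P\Delta^{-z}\eta\ra
\end{equation}
whenever the right side is defined. The contraction $T=T_\tau=P(\frac14)$ satisfies $T\hat x=\widehat{\tau(x)}$ and $T^*=T_{\tilde\tau}$.

\head{PROOF:} We have $\|\Delta^{1/2}Px\Omega\|=\|\tau(x^*)\Omega\|\le\|\Delta^{1/2}x\Omega\|$, and $M\Omega$ is a core for $\Delta^{1/2}$. Take $\zeta,\eta$ in a bounded spectral subspace of $\log\Delta$. The right side of (2.3) is then entire, bounded on the strip, and at most $\|\zeta\|\|\eta\|$ in modulus on both edges. The three lines theorem defines $P(z)$, and spectral truncation gives (2.3) in general. The formula for $T$ is (2.3) at $z=\frac14$, and the formula for $T^*$ follows from (2.2). \qed

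A system thus has contraction semigroups $P_t,\tilde P_t,T_t$. They and their adjoints fix $\Omega$. In continuous time they are weakly, hence strongly, continuous.

\head{PROPOSITION 2.2:} (a) A system is Kolmogorov if and only if $P_t\to\Pi$ strongly, weakly Kolmogorov if and only if $T_t\to\Pi$ strongly, and mixing if and only if $P_t\to\Pi$ weakly. Each property implies the next.

(b) In an ergodic system, every normal invariant functional for $\tau$ or for $\tau'$ is a multiple of $\la\Omega,\cdot\,\Omega\ra$, and the fixed space of the semigroup $(T_t)$ is $\C\Omega$. In an aperiodic system the fixed space of each $T_d$, $d>0$, is $\C\Omega$.

(c) Ergodicity, aperiodicity and mixing pass from $\tau$ to $\tilde\tau$.

(d) Kolmogorov's property implies $\clf=\C$, and the weak Kolmogorov property implies $\clg=\C$. Each of $\clf=\C$ and $\clg=\C$ implies aperiodicity.

\head{PROOF:} The first and third equivalences in (a) restate the definitions. The second follows from $h_x\tilde\tau_t=h_{\tau_t(x)}$ and (2.2). Mixing passes to $\tilde\tau$ by (2.1), and the implications in (a) then follow from (2.2).

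In an ergodic system every weak$^*$ limit point of the time averages of $\tau_t(x)$ is invariant, so the averages converge to $\phi(x)1$. This identifies the normal invariant functionals. By the mean ergodic theorem it also identifies the fixed spaces of $(P_t)$ and $(T_t)$. A contraction has the same fixed vectors as its adjoint, so $\tau'$ and $\tilde\tau$ are ergodic too. The same argument for the powers of $\tau_d$ completes (b) and (c).

By the Schwarz inequality and faithfulness, $x\in\clf$ if and only if $\|P_tx\Omega\|$ and $\|P_tx^*\Omega\|$ are constant in $t$. Likewise $x\in\clg$ if and only if $\|T_t\hat x\|$ is constant. These functions are nonincreasing, so they are constant when $\tau_d(x)=x$. This gives (d). \qed

\section{Asymptotic behavior and a zero-two law:}

A {\it correspondence} is a Hilbert space with commuting normal unital representations of $M$ and $M'$. An {\it intertwiner} is a bounded operator respecting both. Let $H_t$ be the Stinespring space of $\tau_t$, obtained from $M\odot\clh$ with
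\[
\la x\otimes\zeta,y\otimes\eta\ra=\la\zeta,\tau_t(x^*y)\eta\ra .
\]
It is a separable correspondence, with $M$ acting on the first factor and $M'$ on the second, and $\xi_t=1\otimes\Omega$ is cyclic. Define isometries from $\clh$ to $H_t$ by $V_t\eta=1\otimes\eta$ and $W_tx\Omega=x\otimes\Omega$. Then $V_t$ respects the action of $M'$, $W_t$ respects that of $M$, both send $\Omega$ to $\xi_t$, and
\begin{equation}
V_t^*W_t=P_t,\qquad V_t^*xV_t=\tau_t(x),\qquad W_t^*y'W_t=\tau'_t(y').
\end{equation}
The vector $\xi_t$ represents the {\it two-time state}
\[
\omega_t(x\otimes y')=\la\Omega,\tau_t(x)y'\Omega\ra\quad\text{on }M\otimes_{\max}M' .
\]
In the commutative case this is the joint law of the process at times $0$ and $t$.

We say that $s$ and $t$ {\it overlap} if $\|\omega_s-\omega_t\|<2$. Two vector states are at distance $2$ exactly when their supports in the generated von Neumann algebra are orthogonal. The support of a vector state projects onto the closed orbit of the vector under the commutant. Working in $H_s\oplus H_t$, we see that $s$ and $t$ overlap if and only if
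\begin{equation}
\la\xi_s,R\xi_t\ra\ne0\quad\text{for some intertwiner }R:H_t\to H_s .
\end{equation}

We do not assume that $\tau$ commutes with the modular group. The following proposition takes the place of that assumption.

\head{PROPOSITION 3.1:} Let $x\in M$ and $\eta_r=T_r\hat x$. Then:

(a) $\|a\eta_r\|\le\|x\|\,(\|a\|\,\|a\Omega\|)^{1/2}$ for every $a$ in $M$ or in $M'$;

(b) for each $t$, $\|W_t\eta_r-V_t\eta_{r+t}\|\to0$ as $r\to\infty$.

\head{PROOF:} Put $y=\tau_r(x)$. On the line $\re z=0$ the vector $\Delta^zy\Omega$ has the form $b\Omega$ with $b\in M$ and $\|b\|\le\|x\|$. On the line $\re z=\frac12$ it has this form with $b\in M'$. So $\|a\Delta^zy\Omega\|$ is at most $\|x\|\|a\Omega\|$ on one line and at most $\|x\|\|a\|$ on the other. The three lines theorem gives (a), and also $\|\Delta^zy\Omega\|\le\|x\|$ on the whole strip.

Let $\ell=\lim\|\eta_r\|^2$. By (3.1), assertion (b) follows if $\la\eta_{r+t},P_t\eta_r\ra\to\ell$. Set
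\[
F_r(z)=\begin{cases}\la\eta_{r+t},P_t(z)\eta_r\ra,&0<\re z<\frac12,\\[2pt]
\la\Delta^{\bar z}\eta_{r+t},P_t\Delta^{-z}\eta_r\ra,&|\re z|<\frac14 .\end{cases}
\]
The two formulas agree on the common part by (2.3). Thus $F_r$ is holomorphic on $-\frac14<\re z<\frac12$ and bounded there by $\|x\|^2$.

By Montel's theorem, every sequence $r_n\to\infty$ has a subsequence along which $F_{r_n}$ converges locally uniformly to some $F$. Since $P_t(z)$ is a contraction, $|F|\le\ell$ on $0<\re z<\frac12$. Since $F_r(\frac14)=\|\eta_{r+t}\|^2$, we have $F(\frac14)=\ell$. The maximum principle and the identity theorem give $F\equiv\ell$. Hence $F_r(0)\to\ell$. \qed

\head{THEOREM 3.2:} Let the system be ergodic and $s<t$. Then either $\|\omega_s-\omega_t\|=2$, or
\[
T_r(1-T_{t-s})\to0\quad\text{and}\quad T_r^*(1-T^*_{t-s})\to0\quad\text{strongly as }r\to\infty .
\]
In the second case $\|\psi\tau_{r+s}-\psi\tau_{r+t}\|\to0$ for all $\psi\in M_*$, and likewise for $\tilde\tau$.

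\head{PROOF:} Take $R$ as in (3.2) and put $c=\la\xi_s,R\xi_t\ra\neq0$. Fix $x\in M$ and keep the notation $\eta_r,\ell$. Let $m$ be a translation invariant mean on the bounded functions of $r\ge0$. It vanishes on functions tending to zero. Define
\[
f(a)=m\la\eta_{r+s},a\eta_{r+t}\ra\quad(a\in M),\qquad g(a')=m\la\eta_r,a'\eta_r\ra\quad(a'\in M').
\]
By Proposition 3.1(a) both functionals are strongly continuous on bounded sets, hence normal. By (3.1) and Proposition 3.1(b),
\begin{align*}
f(\tau_u(a))&=m\la V_u\eta_{r+s+u},aV_u\eta_{r+t+u}\ra=m\la W_u\eta_{r+s},aW_u\eta_{r+t}\ra=f(a),\\
g(\tau'_u(a'))&=m\la W_u\eta_r,a'W_u\eta_r\ra=m\la V_u\eta_{r+u},a'V_u\eta_{r+u}\ra=g(a').
\end{align*}
By ergodicity, $f$ and $g$ are multiples of the vector state of $\Omega$.

Now $b=V_s^*RV_t$ belongs to $M$ and $b'=W_s^*RW_t$ belongs to $M'$. Both have expectation $c$ in $\Omega$. Using Proposition 3.1(b) again,
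\[
c\,g(1)=g(b')=m\la W_s\eta_r,RW_t\eta_r\ra=m\la V_s\eta_{r+s},RV_t\eta_{r+t}\ra=f(b)=c\,f(1).
\]
Thus $f(1)=g(1)=\ell$, and $m\|\eta_{r+s}-\eta_{r+t}\|^2=2\ell-2\re f(1)=0$. The function under the mean is nonincreasing, so it tends to zero. The vectors $\hat x$ are dense, and the assertion about $T$ follows.

The map $x\otimes y'\mapsto Jy'^*J\otimes Jx^*J$ extends to an isometric anti-automorphism of $M\otimes_{\max}M'$. By (2.2) it carries the two-time states of $\tau$ to those of $\tilde\tau$. So $s,t$ overlap for $\tilde\tau$ as well, which gives the assertion about $T^*$. The last statement follows from (2.2). \qed

The model for this theorem is the zero-two law of Ornstein and Sucheston [OrS]. A uniform version for non-commutative $L^1$ spaces is in [GMB], and the conclusion is of the type called slow oscillation in [Ar2]. Our hypothesis concerns two states rather than an operator norm, and this allows us to verify it from the structure of the algebra alone.

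The orthogonal complement of the range of $1-T_d$ is the fixed space of $T_d$. Theorem 3.2 and Proposition 2.2(b) therefore show that $\tau$ and $\tilde\tau$ are weakly Kolmogorov in each of the following cases:
\begin{itemize}
\item[(i)] the system is aperiodic and two distinct times overlap;
\item[(ii)] time is continuous, the system is ergodic, and there are overlapping times $s<t$ with $t-s$ arbitrarily small.
\end{itemize}
In case (ii) we use that a vector fixed by $T_d$ for arbitrarily small $d>0$ is fixed by the whole semigroup.

\head{PROPOSITION 3.3:} Let time be continuous and the system ergodic. Suppose that there is a separable correspondence $K$ with nonzero intertwiners $R_t:H_t\to K$ for uncountably many $t$. Then $\tau$ and $\tilde\tau$ are weakly Kolmogorov.

\head{PROOF:} As $\xi_t$ is cyclic, $R_t\xi_t\ne0$. For each $\epsilon>0$ some interval of length $\epsilon$ contains uncountably many of the given times. Since $K$ is separable, two of the corresponding vectors $R_s\xi_s,R_t\xi_t$ are not orthogonal. Then $R=R_s^*R_t$ satisfies (3.2), and we are in case (ii). \qed

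A II$_1$ factor $Q$ has {\it property (T)} [CoJ] if there are a finite set $S\subset Q$ and $\epsilon>0$ as follows. Every normal Hilbert $Q$-bimodule with a unit vector $\nu$ satisfying $\|x\nu-\nu x\|<\epsilon$ for $x\in S$ contains a nonzero vector commuting with all of $Q$. By [CoJ] the factor of an ICC Kazhdan group has this property.

\head{THEOREM 3.4:} Both $\tau$ and $\tilde\tau$ are weakly Kolmogorov under either of the following hypotheses:

(a) $M$ has a minimal projection and the system is aperiodic;

(b) time is continuous, the system is ergodic, and $M$ has a nonzero projection $e$ such that $eMe$ is $\C e$ or a II$_1$ factor with property (T).

\head{PROOF:} (a) Let $e$ be minimal and $e'=JeJ$. For integers $t\geq0$ put
\[
p_t=\|ee'\xi_t\|^2=\la e'\Omega,P_te\Omega\ra .
\]
The averages of $p_t$ tend to $\phi(e)^2>0$, so $\sum p_t=\infty$. When $p_t>0$, set $\zeta_t=p_t^{-1/2}ee'\xi_t$. If $exe=\alpha e$ and $e'y'e'=\beta e'$, then $\la\zeta_t,xy'\zeta_t\ra=\alpha\beta$, which does not depend on $t$. The subcorrespondences generated by the $\zeta_t$ can thus be identified with a single correspondence $K$, all $\zeta_t$ going to one unit vector $\zeta$.

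Let $R_t:H_t\to K$ be the resulting projection. Then $\|R_t\xi_t\|\le1$ and $\la\zeta,R_t\xi_t\ra=p_t^{1/2}$. If the vectors $R_t\xi_t$ were pairwise orthogonal, Bessel's inequality would give $\sum p_t\le1$. So two distinct times overlap, and we are in case (i).

(b) Put $Q=eMe$ and $e'=JeJ$. Each space $ee'H_t$ is a $Q$-bimodule, with $x$ acting on the right as $Jx^*J$. The space $ee'\clh$ is the standard form of $Q$, so it contains a unit vector $\zeta$ with $x\zeta=Jx^*J\zeta$ for $x\in Q$. For such $x$,
\[
\|xV_t\zeta-V_tx\zeta\|^2=\la\zeta,\tau_t(x^*x)\zeta\ra+\|x\zeta\|^2-2\re\la x\zeta,\tau_t(x)\zeta\ra\to0\quad(t\to0).
\]
Hence the vectors $\zeta_t=eV_t\zeta\in ee'H_t$ satisfy $\|\zeta_t\|\to1$ and
\[
x\zeta_t-Jx^*J\zeta_t=e(xV_t\zeta-V_tx\zeta)\to0 .
\]
By property (T), or trivially if $Q=\C e$, the space $ee'H_t$ contains a unit vector $\nu_t$ commuting with $Q$ for all small $t$. Its state on $Q$ is tracial, so it is the unique tracial state $\tr$. Therefore
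\[
\la\nu_t,xJy^*J\nu_t\ra=\tr(exeye),\qquad x,y\in M .
\]
All $\nu_t$ thus generate isomorphic subcorrespondences, and Proposition 3.3 applies. \qed

\head{THEOREM 3.5:} If $M$ is not properly infinite, every weakly Kolmogorov system on $M$ is Kolmogorov.

\head{PROOF:} Let $z\ne0$ be a finite central projection, $\tr$ a faithful normal tracial state on $zM$, and $k$ the density of $\phi$ on $zM$. Let $\phi(x)=0$ and $x_r=\tau_r(x)$. By hypothesis $\|k^{1/4}zx_rk^{1/4}\|_2=\|z\widehat{x_r}\|\to0$. So $\|px_rp\|_2\to0$ for each spectral projection $p=1_{[\epsilon,\infty)}(k)$ with $\epsilon>0$. These projections increase to $z$ as $\epsilon\to0$, and $(x_r)$ is bounded. Hence $\|zx_r\|_2\to0$ and $\phi(zx_r^*x_r)\to0$.

Put $L=\lim\|x_r\Omega\|^2$. The operator $D=\tau_t(x_r^*x_r)-x_{r+t}^*x_{r+t}$ is positive, and $\phi(zD)\le\phi(D)\le\|x_r\Omega\|^2-L$. The system is mixing, so letting $t\to\infty$ gives
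\[
\phi(z)\,\|x_r\Omega\|^2\le\|x_r\Omega\|^2-L .
\]
Letting $r\to\infty$ we get $\phi(z)L\le0$. Hence $L=0$. \qed

\section{Time reverse process on a properly infinite algebra:}

Fix $M$ and $\phi$. We shall approximate a Markov map by endomorphisms which only nearly preserve $\phi$, and then correct the state. The contraction used for the correction is the von Neumann algebra form of a smoothing operator of Datta and Renner [DaR].

\head{PROPOSITION 4.1:} Let $\sigma_n$ be normal unital completely positive maps on $M$. Let $\delta_n\in M_*^+$ satisfy $\phi\sigma_n\le\phi+\delta_n$ and $\|\delta_n\|\to0$, and let $\Omega_n$ represent $\phi+\delta_n$ in the natural cone. Then there are Markov maps
\begin{equation}
\rho_n(x)=\sigma_n(a_n^*xa_n)+\chi_n(x)d_n ,
\end{equation}
where $\chi_n$ are normal states and $a_n,d_n\in M$ are contractions with $a_n\Omega_n=\Omega$, $a_n\Omega\to\Omega$ and $d_n\Omega\to0$. Moreover
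\begin{equation}
\|(\rho_n(x)-\sigma_n(x))\Omega\|\to0,\qquad\|\omega\rho_n-\omega\sigma_n\|\to0\qquad(x\in M,\ \omega\in M_*).
\end{equation}

\head{PROOF:} The vectors $\Omega_n,\Omega$ are cyclic, separating and fixed by $J$. So $\phi\le\phi+\delta_n$ gives $\|y'\Omega\|\le\|y'\Omega_n\|$ for $y'\in M'$, and $a_ny'\Omega_n=y'\Omega$ defines a contraction in $M$. By the Powers--St\o rmer inequality,
\begin{equation}
(\phi+\delta_n)(|1-a_n|^2)=\|\Omega_n-\Omega\|^2\le\|\delta_n\| .
\end{equation}
Thus $a_n\to1$ strongly. As the $a_n$ are contractions, $a_n^*\to1$ strongly too.

Put $d_n=\sigma_n(1-a_n^*a_n)$. Then $0\le d_n\le1$ and $\phi(d_n)\le(\phi+\delta_n)(1-a_n^*a_n)=\|\delta_n\|$. Since $(\phi+\delta_n)(a_n^*\cdot a_n)=\phi$, the functional $\phi-\phi\sigma_n(a_n^*\cdot a_n)$ is positive, with total mass $\phi(d_n)$. Write it as $\phi(d_n)\chi_n$ with $\chi_n$ a normal state. Then (4.1) is a Markov map.

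The bounded sequence $b_n=a_n^*xa_n-x$ tends to zero strongly, so $\|\sigma_n(b_n)\Omega\|^2\le(\phi+\delta_n)(b_n^*b_n)\to0$. This proves the first limit in (4.2). For a state $\omega\le C\phi$, (4.3) and the Cauchy--Schwarz inequality give
\[
\|\omega\rho_n-\omega\sigma_n\|\le2(C\|\delta_n\|)^{1/2}+C\|\delta_n\| .
\]
Such states span a dense subspace of $M_*$, and the second limit follows. \qed

The same correction turns smallness of $\|h_z\|$ into smallness of $\|z\Omega\|$.

\head{PROPOSITION 4.2:} Let $(z_n^1),\dots,(z_n^k)$ be bounded sequences of self-adjoint elements with $\|h_{z_n^j}\|\to0$. There are Markov maps $\kappa_n$ such that $\kappa_n(z_n^j)\Omega\to0$ for each $j$, while $P_{\kappa_n}$, $T_{\kappa_n}$ and their adjoints tend to $1$ strongly.

\head{PROOF:} Apply Proposition 4.1 with $\sigma_n=\id$ and $\delta_n=\sum_j|h_{z_n^j}|$, and call the resulting maps $\kappa_n$. By (4.2) and (2.2), the contractions $P_{\kappa_n}$ and $T_{\kappa_n}$ tend to $1$ strongly, and hence so do their adjoints.

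Write $z=z_n^j$. The functional $h_z$ is hermitian. By its Jordan decomposition and the Cauchy--Schwarz inequality, for $y\in M$,
\[
|\la JyJ\Omega_n,a_n^*z\Omega\ra|=|h_z(y)|\le\|h_z\|^{1/2}\,|h_z|(y^*y)^{1/2}\le\|h_z\|^{1/2}\|JyJ\Omega_n\| .
\]
Hence $\|a_n^*z\Omega\|\le\|h_z\|^{1/2}$, and
\[
\|\kappa_n(z)\Omega\|\le\|h_z\|^{1/2}+\|z\|\,(\|a_n\Omega-\Omega\|+\|d_n\Omega\|)\to0 .
\]
\qed

\head{PROPOSITION 4.3:} Let $M$ be properly infinite and $\tau$ a Markov map. There are normal unital $*$-endomorphisms $\sigma_n$ of $M$ such that
\[
\|\omega\sigma_n-\omega\tau\|\to0,\qquad\|\widehat{\sigma_n(x)}-\widehat{\tau(x)}\|\to0\qquad(\omega\in M_*,\ x\in M).
\]

\head{PROOF:} As an $M'$-module, the Stinespring space of $\tau$ contains $\clh$ and is contained in a countable multiple of $\clh$. That multiple is equivalent to $\clh$, because $M$ is properly infinite. So the Stinespring space is equivalent to $\clh$. We obtain the known representation $\tau(x)=v^*\pi(x)v$, with $\pi$ a normal unital endomorphism and $v\in M$ an isometry (compare [HaM, Theorem 2.3]).

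The projections $p_k=v^k(1-vv^*)v^{*k}$, $k\ge0$, are pairwise orthogonal, and $v$ is unitary on the range of $q=1-\sum p_k$. The elements
\[
u_n=v(q+p_0+\dots+p_{n-1})+v^{*n}p_n+\sum_{k>n}p_k
\]
are unitaries in $M$, and $w_n=u_n-v$ tends to zero strongly. Put $\sigma_n=u_n^*\pi(\cdot)u_n$. Then
\[
\sigma_n(x)-\tau(x)=u_n^*\pi(x)w_n+w_n^*\pi(x)v .
\]
Testing on vector states gives the first limit. The second follows by applying $\|\hat y\|^2\le\|y\Omega\|\|y^*\Omega\|$ to each of the two terms. \qed

Fix the time set, and let $\mathcal S$ be the set of all semigroups $\tau$ for which $(M,\tau,\phi)$ is a system. We give $\mathcal S$ the topology of strong convergence of $\tilde P_t\oplus T_t$, uniformly for bounded $t$. It is metrizable because $\clh$ is separable.

It is also complete for the natural metric. Indeed, along a Cauchy sequence each $\tilde\tau_t(y)$ converges strongly, since it is bounded and converges on the separating vector $\Omega$. The limits form a semigroup in $\mathcal S$. Its adjoint is the limit of the sequence, because $T_t^*=T_{\tilde\tau_t}$ converges to the corresponding operator by (2.2).

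\head{THEOREM 4.4:} Let $M$ be properly infinite and $\phi$ any faithful normal state. In discrete or continuous time, the semigroups with the following two properties form a dense $G_\delta$ in $\mathcal S$:

(a) every $\tau_t$ is a $*$-endomorphism;

(b) $\tilde\tau$ is Kolmogorov and $\tau$ is weakly Kolmogorov.

\noindent Such a semigroup has $\clg=\C$, and $\|\psi\tau_t-\phi\|\to0$ for all normal states $\psi$. On the other hand it has $\clf=M$ and is not Kolmogorov.

\head{PROOF:} For $\eta\perp\Omega$ and $\epsilon>0$, the set where $\inf_t(\|\tilde P_t\eta\|+\|T_t\eta\|)<\epsilon$ is open. It is dense, since it contains the semigroups $e^{-ct}\tau_t+(1-e^{-ct})\phi(\cdot)1$, which tend to $\tau$ as $c\downarrow0$. By Baire's theorem (b) defines a dense $G_\delta$.

By the Schwarz inequality and faithfulness, (a) holds if and only if every $P_t$ is an isometry. For a positive integer $k$ and $\eta\in\clh$ put
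\[
O(k,\eta,\epsilon)=\{\tau\in\mathcal S:\|P_k\eta\|>\|\eta\|-\epsilon\}.
\]
This set is open, because $P_k=J\tilde P_k^*J$ depends weakly continuously on $\tau$. Property (a) defines a countable intersection of such sets, and in discrete time $k=1$ is enough. It remains to prove that they are dense.

\smallskip
{\it Discrete time.} We identify a semigroup with its map at time one. Products of contractions are jointly strongly continuous, so it suffices to approximate at that time. Fix a Markov map $\tau$ and self-adjoint $y_1,\dots,y_l\in M$. Take $\sigma_n$ from Proposition 4.3, and apply Proposition 4.1 with $\delta_n=|\phi\sigma_n-\phi|$. We have $\|\sigma_n(x)\Omega\|^2=\phi\sigma_n(x^*x)\to\|x\Omega\|^2$. So the resulting Markov maps $\rho_n$ satisfy
\[
\|P_{\rho_n}\eta\|\to\|\eta\|,\qquad T_{\rho_n}\eta\to T_\tau\eta,\qquad\|\omega\rho_n-\omega\tau\|\to0
\]
for all $\eta\in\clh$ and $\omega\in M_*$.

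Put $z_n^j=\tilde\rho_n(y_j)-\tilde\tau(y_j)$. Then $h_{z_n^j}=h_{y_j}\rho_n-h_{y_j}\tau$ tends to zero in norm. Take $\kappa_n$ from Proposition 4.2 and set $\theta_n=\rho_n\tilde\kappa_n$. We still have $\|P_{\theta_n}\eta\|\to\|\eta\|$ and $T_{\theta_n}\eta\to T_\tau\eta$. In addition,
\[
\tilde\theta_n(y_j)\Omega=\kappa_n(z_n^j)\Omega+\kappa_n(\tilde\tau(y_j))\Omega\to\tilde\tau(y_j)\Omega .
\]
The $y_j$ were arbitrary, so $O(1,\eta,\epsilon)$ meets every neighbourhood of $\tau$. This proves the discrete case. In particular $\phi$-preserving endomorphisms are dense among Markov maps.

\smallskip
{\it Continuous time.} Fix $\tau\in\mathcal S$ and $k,\eta,\epsilon$. For a Markov map $\theta$ and $\lambda>0$, let $\beta^{\lambda,\theta}\in\mathcal S$ be the semigroup $e^{\lambda t(\theta-\id)}$. The exponential series shows that it depends continuously on $\theta$. By Hille's exponential formula, applied to $\tilde P_t\oplus T_t$, we have $\beta^{\lambda,\tau_{1/\lambda}}\to\tau$ as $\lambda\to\infty$.

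Let $\theta$ be a $\phi$-preserving endomorphism, so that $U=P_\theta$ is an isometry. If $N,N'$ are independent Poisson variables of mean $\lambda k$, then
\[
\|e^{\lambda k(U-1)}\eta\|^2=\mathbb E\la U^N\eta,U^{N'}\eta\ra=\mathbb E\re\la\eta,U^{|N-N'|}\eta\ra .
\]
By the discrete case we may let $\theta\to\tau_{1/\lambda}$ through such endomorphisms. Each power of $U^*$ then converges strongly, so the right side tends to
\[
\mathbb E\re\la\eta,P_{|N-N'|/\lambda}\,\eta\ra .
\]
This tends to $\|\eta\|^2$ as $\lambda\to\infty$, because $\mathbb E|N-N'|^2/\lambda^2=2k/\lambda$. Choosing first $\lambda$ and then $\theta$, we find $\beta^{\lambda,\theta}$ both in $O(k,\eta,\epsilon)$ and in any given neighbourhood of $\tau$.

The final assertions follow from Proposition 2.2. \qed

Together with Theorem 3.5 this gives the exact range of validity of [Mo1, Proposition 4.6].

\head{COROLLARY 4.5:} Fix $M$, $\phi$ and the time set. The two Kolmogorov properties coincide for all systems $(M,\tau,\phi)$ if and only if $M$ is not properly infinite.

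\medskip
In Arveson's terminology, Theorem 4.4 makes every faithful normal state on a properly infinite algebra the absorbing state of a pure $E_0$-semigroup. The absorbing states constructed in [Ar1] are finite rank states on $B(\ell^2)$. Our use of category follows Eisner and M\'atrai [EiM], who proved that a typical contraction semigroup on Hilbert space is a backward shift. For commutative relatives see [Ve] and [Dah].

\section{Classification of the algebras:}

Two kinds of example are still needed: those with $\clf=\C$, and those on diffuse algebras. A shift with summable noise supplies both. In the commutative case examples of this type are classical [Ro, Ve].

\head{PROPOSITION 5.1:} Let $M$ be properly infinite or diffuse. There is a discrete time system on $M$ such that $\clf=\C$ and $\tilde\tau$ is Kolmogorov, but $\tau$ is not Kolmogorov. If $M$ is diffuse, $\tau$ can be taken not even weakly Kolmogorov. If $M$ is diffuse and semifinite, the state can moreover be prescribed.

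\head{PROOF:} Let $X,Z$ be the Pauli matrices and $\tr$ the normalized trace on $M_2$. For $n\ge1$ put $r_n=1-2^{-n}$, $\lambda_n=r_n/r_{n+1}$, and
\[
\varphi_n(a)=\tr((1+r_nZ)a),\qquad\Phi_n(a)=\lambda_na+(1-\lambda_n)\tr(a)1 .
\]
Then $\varphi_{n+1}\Phi_n=\varphi_n$. Let $(B,\varphi)=\bigotimes_{n\geq1}(M_2,\varphi_n)$. The smaller eigenvalues of the densities of the $\varphi_n$ are summable, so $B\cong B(\ell^2)$. The formula
\[
\beta(a_1\otimes\dots\otimes a_k)=1\otimes\Phi_1(a_1)\otimes\dots\otimes\Phi_k(a_k)
\]
defines a unital completely positive map preserving $\varphi$, which therefore extends to a Markov map on $B$. It has the following three properties.

First, if $X_n$ is $X$ at site $n$, then $\varphi(X_1)=0$ and $\beta^k(X_1)=(r_1/r_{k+1})X_{k+1}$. Thus $\varphi(\beta^k(X_1)^2)\ge\frac14$, and (1.1) fails.

Second, $P_\beta$ is the shifted tensor product of the contractions $p_n:L^2(\varphi_n)\to L^2(\varphi_{n+1})$ induced by the $\Phi_n$. So $P_\beta^{*k}$ sends every vector supported on the first $k$ sites into $\C\Omega$. Hence $\tilde\beta$ is Kolmogorov.

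Third,
\[
\Phi_n(a^*a)-\Phi_n(a)^*\Phi_n(a)\ge(1-\lambda_n)(\tr(a^*a)-|\tr a|^2)1 .
\]
So $1$ is a simple eigenvalue of each positive contraction $p_n^*p_n$, and hence of their tensor product $P_\beta^*P_\beta$. Thus $\clf=\C$.

If $M$ is properly infinite, then $M\cong M\bar\otimes B$. Take the state $\psi\otimes\varphi$, with $\psi$ faithful and normal, and the map $(\psi(\cdot)1)\otimes\beta$. Its contraction $P$ is equivalent to $P_\beta\oplus0$, so the three properties persist.

Now let $M$ be diffuse. It has a faithful normal state $\phi$ whose centralizer contains a unital diffuse abelian von Neumann subalgebra $A$; see [HoU, Section 2] or the proof of [Ue, Theorem 3.4]. If $M$ is semifinite, any $\phi$ will do: take for $A$ a maximal abelian subalgebra containing the spectral projections of its density. Identify $(A,\phi)$ with the algebra generated by the independent fair signs $X_n$. This algebra is invariant under $\beta$, and the three arguments above apply to the restriction. Put $\tau=\beta E$, where $E$ is the $\phi$-preserving conditional expectation onto $A$. Again $P_\tau=P_{\beta|A}\oplus0$. Finally $\hat a=a\Omega$ for $a\in A$, so $\tau$ is not weakly Kolmogorov. \qed

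\head{THEOREM 5.2:} For a von Neumann algebra $M$ with separable predual, the following statements are equivalent, all systems being in discrete time:

(a) $M$ is neither diffuse nor properly infinite;

(b) every aperiodic system on $M$ is Kolmogorov;

(c) every mixing system on $M$ is Kolmogorov;

(d) every system on $M$ with $\clf=\C$ is Kolmogorov;

(e) the five conditions (1.2) are equivalent for every system on $M$;

(f) for every system on $M$, $\tau$ is Kolmogorov if and only if $\tilde\tau$ is.

\noindent If (a) fails and $M$ is semifinite or properly infinite, then (c) and (f) fail for every prescribed faithful normal state. This covers all infinite dimensional factors.

\head{PROOF:} Theorems 3.4(a) and 3.5 show that (a) implies (b). By Proposition 2.2, each condition in (1.2) implies that $\tau$ and $\tilde\tau$ are aperiodic, and all five hold when both are Kolmogorov. So (b) implies (c)--(f). If (a) fails, the system of Proposition 5.1 is mixing and violates each of (b)--(f). The assertion on prescribed states follows from Proposition 5.1 and Theorem 4.4. \qed

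\head{THEOREM 5.3:} In discrete time the following statements are equivalent:

(a) $M$ has a minimal projection;

(b) every mixing system on $M$ satisfies $\|\psi\tau_t-\phi\|\to0$ for all normal states $\psi$;

(c) for every system on $M$, $\tau$ is weakly Kolmogorov if and only if $\tilde\tau$ is.

\head{PROOF:} Theorem 3.4(a) shows that (a) implies (b) and (c). If $M$ is diffuse, the adjoint of the system in Proposition 5.1 violates both. \qed

\head{THEOREM 5.4:} Let time be continuous, and consider the statements:

(a) every ergodic system on $M$ is Kolmogorov;

(b) every mixing system on $M$ is Kolmogorov;

(c) for every system on $M$, $\tau$ is Kolmogorov if and only if $\tilde\tau$ is.

\noindent All three hold if $M$ is not properly infinite and has a corner which is $\C$ or a II$_1$ factor with property (T). All three fail if $M$ is properly infinite, or if
\begin{equation}
M\cong(N_1\bar\otimes L^\infty[0,1])\oplus(N_2\bar\otimes R),
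\end{equation}
where $R$ is the hyperfinite II$_1$ factor and one summand may be absent. In particular, for injective $M$ each statement holds if and only if $M$ is neither diffuse nor properly infinite.

\head{PROOF:} By Proposition 2.2, (a) implies (b) and (b) implies (c). The positive assertion follows from Theorems 3.4(b) and 3.5, and the properly infinite case from Theorem 4.4.

Assume (5.1). Realize $A=L^\infty[0,1]$ on the Wiener space of paths $w$ on $\mathbb R_+$, with state $\mu$. Let $\gamma_t$ be the endomorphism induced by $w\mapsto w(t+\cdot)-w(t)$. By Kolmogorov's zero-one law, $\bigcap_t\gamma_t(A)=\C$. Realize $R$ as the Bernoulli crossed product $(\bigotimes_{\mathbb Z}A)\rtimes\mathbb Z$. Extend $\gamma_t$ to $R$ by letting it act in every coordinate and fix the group unitaries. It then commutes with the trace preserving expectation $E_0$ onto the zeroth copy of $A$.

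Let $\alpha_t$ act as $\id\otimes\gamma_t$ on both summands of $M$, and embed $A$ diagonally in $M$. Choose faithful normal states $\psi_i$ on $N_i$ and positive weights $c_i$ of sum one, omitting any absent summand. Then
\[
E((x_1\otimes a)\oplus(x_2\otimes b))=c_1\psi_1(x_1)a+c_2\psi_2(x_2)E_0(b)
\]
defines a faithful normal conditional expectation onto $A$ which commutes with $\alpha_t$. Put
\[
\phi=\mu E,\qquad\tau_t=\alpha_t\big(e^{-t}\id+(1-e^{-t})E\big).
\]
This is a system, and $\overline{A\Omega}$ reduces $P_t$. On this subspace $P_t$ is isometric, and its ranges decrease to $\C\Omega$. On the complement its norm is at most $e^{-t}$. So $P_t^*\to\Pi$ strongly while $P_t$ does not, and (c) fails.

Finally, every diffuse injective algebra has the form (5.1). The homogeneous components of its type I part have diffuse centre. Its remaining part absorbs $R$ tensorially, by the classification of injective factors and reduction theory [Co, Ha, Ta]. \qed

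Two questions remain open here. In continuous time we have not classified the non-injective diffuse algebras with a nonzero finite summand, among which both behaviours occur. In discrete time we do not know whether the diffuse examples of Proposition 5.1 exist for every prescribed state when $M$ has a type III part.

\section{Quantum mechanical master equation:}

A semigroup obtained from a master equation by the iteration in [Mo1, Section 5] is the sum of the map $x\mapsto e^{tY^*}xe^{tY}$ and a completely positive remainder. This is all that Proposition 3.3 needs. The coefficients may be unbounded and $M$ may be arbitrary.

\head{THEOREM 6.1:} Let $(M,\tau,\phi)$ be an ergodic system in continuous time. Suppose that for all small $t$ there is a nonzero $c_t\in M$ such that $x\mapsto\tau_t(x)-c_t^*xc_t$ is completely positive. Then $\|\psi\tau_t-\phi\|\to0$ and $\|\psi\tilde\tau_t-\phi\|\to0$ for every normal state $\psi$. If $M$ is not properly infinite, both $\tau$ and $\tilde\tau$ are Kolmogorov.

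\head{PROOF:} By hypothesis $\|\sum x_ic_t\eta_i\|\le\|\sum x_i\otimes\eta_i\|_{H_t}$. So $R_t(x\otimes\eta)=xc_t\eta$ defines a nonzero intertwiner from $H_t$ to $\clh$. Apply Proposition 3.3 and Theorem 3.5. \qed

\bigskip
\centerline{\bf REFERENCES}

\begin{itemize}
\item[{[AcM]}] Accardi, L., Mohari, A.: Time reflected Markov processes. Infin. Dimens. Anal. Quantum Probab. Relat. Top. 2 (1999), 397--425.
\item[{[Ar1]}] Arveson, W.: Pure $E_0$-semigroups and absorbing states. Comm. Math. Phys. 187 (1997), 19--43.
\item[{[Ar2]}] Arveson, W.: The asymptotic lift of a completely positive map. arXiv:math/0606541.
\item[{[CaJ]}] Carbone, R., Jen\v cov\'a, A.: On period, cycles and fixed points of a quantum channel. arXiv:1905.00857.
\item[{[Co]}] Connes, A.: Classification of injective factors. Ann. of Math. 104 (1976), 73--115.
\item[{[CoJ]}] Connes, A., Jones, V.: Property T for von Neumann algebras. Bull. London Math. Soc. 17 (1985), 57--62.
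\item[{[Dah]}] Dahya, R.: Generic bi-stochastic semigroups are flows. arXiv:2611.34317.
\item[{[DaR]}] Datta, N., Renner, R.: Smooth entropies and the quantum information spectrum. IEEE Trans. Inform. Theory 55 (2009), 2807--2815.
\item[{[De]}] Dell'Antonio, G.F.: On the limits of sequences of normal states. Comm. Pure Appl. Math. 20 (1967), 413--429.
\item[{[EiM]}] Eisner, T., M\'atrai, T.: On typical properties of Hilbert space operators. arXiv:1008.3326.
\item[{[GMB]}] Ganiev, I., Mukhamedov, F., Bekbaev, D.: On a generalized uniform zero-two law for positive contractions of non-commutative $L_1$-spaces and its vector-valued extension. arXiv:1603.07812.
\item[{[Ha]}] Haagerup, U.: Connes' bicentralizer problem and uniqueness of the injective factor of type III$_1$. Acta Math. 158 (1987), 95--148.
\item[{[HaM]}] Haagerup, U., Musat, M.: Classification of hyperfinite factors up to completely bounded isomorphism of their preduals. arXiv:0706.3463.
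\item[{[HoU]}] Houdayer, C., Ueda, Y.: Asymptotic structure of free product von Neumann algebras. arXiv:1503.02460.
\item[{[Mo1]}] Mohari, A.: Markov shift in non-commutative probability. arXiv:quant-ph/0205086.
\item[{[Mo2]}] Mohari, A.: Pure inductive limit state and Kolmogorov's property. arXiv:0704.1987.
\item[{[Mo3]}] Mohari, A.: Pure inductive limit state and Kolmogorov's property-II. arXiv:1101.5961.
\item[{[OrS]}] Ornstein, D., Sucheston, L.: An operator theorem on $L_1$ convergence to zero with applications to Markov kernels. Ann. Math. Statist. 41 (1970), 1631--1639.
\item[{[Ro]}] Rosenblatt, M.: Markov Processes: Structure and Asymptotic Behavior. Springer, 1971.
\item[{[Ta]}] Takesaki, M.: Theory of Operator Algebras I, II, III. Springer, 1979, 2003.
\item[{[Ue]}] Ueda, Y.: Factoriality, type classification and fullness for free product von Neumann algebras. arXiv:1011.5017.
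\item[{[Ve]}] Vershik, A.: What does a generic Markov operator look like? arXiv:math/0510320.
\end{itemize}

\end{document}
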